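\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\newtheorem*{thmD}{THEOREM D}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathbf O}
\newcommand{\CB}{\mathbf C}
\newcommand{\NB}{\mathbf N}
\newcommand{\ZB}{\mathbf Z}
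\newcommand{\FB}{\mathbf F}

\begin{document}

\title{Cartan Eigenvalues, Class Numbers and Sylow Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wada's conjecture asserts that the number of irreducible characters in a $p$-block $B$ of a $p$-solvable group $G$ is at most the largest eigenvalue $\rho(B)$ of its Cartan matrix. We prove it, for every prime, when $G/\OO_{p',p}(G)$ has a normal $p$-complement. This covers all solvable groups of Fitting height at most three. For arbitrary $p$-solvable groups, we prove that a defect group of $B$ has at most $\rho(B)$ conjugacy classes. Both results come from a comparison with the average order of the intersection of two Sylow subgroups. We do not settle the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's $k(B)$-conjecture holds for $p$-solvable groups. This follows from Nagao's reduction \cite{Na} and the $k(GV)$-theorem, whose proof was completed in \cite{GMRS}: if a $p'$-group $H$ acts faithfully on a finite $\FF_p$-space $V$, then $k(V\rtimes H)\le |V|$. Here $k(G)$ is the number of conjugacy classes of a finite group $G$, and $k(B)$ is the number of irreducible complex characters in a $p$-block $B$.

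Let $D$ be a defect group of $B$, and let $\rho(B)$ be the largest eigenvalue of the Cartan matrix of $B$. For $p$-solvable $G$, Kiyota and Wada \cite{KW} showed that
$$|\OO_p(G)|\le\rho(B)\le |D|.$$
Wada \cite{W} proposed the following sharpening of Brauer's inequality for these groups (see also \cite{KuW}):
$$k(B)\le\rho(B).$$
Some hypothesis on $G$ is needed, since the principal $p$-block of ${\rm PSL}_2(p)$ has $\rho(B)\le4<k(B)$ for $p\ge7$.

If $G$ has $p$-length one, then $\rho(B)=|D|$ and Wada's inequality is Brauer's. The two part company at $p$-length two, where $\rho(B)$ can be far smaller than $|D|$. Our first result concerns these groups.

\begin{thmA}
Let $p$ be any prime, and suppose that $G/\OO_{p',p}(G)$ has a normal $p$-complement. Then $k(B)\le\rho(B)$ for every $p$-block $B$ of $G$.
\end{thmA}

The hypothesis holds if $G$ is $p$-solvable of $p$-length at most two and is generated by its $p$-elements. It holds for all primes if $G$ is solvable of Fitting height at most three. For arbitrary $p$-solvable groups we obtain the inequality with $D$ in place of $B$.

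\begin{thmB}
If $B$ is a $p$-block of a $p$-solvable group with defect group $D$, then $k(D)\le\rho(B)$.
\end{thmB}

The closest earlier work that we know of is on the non-coprime $k(GV)$-problem. Kov\'acs and Robinson \cite{KR} proved that $k(V\rtimes X)\le c^{\dim V}|V|$ for completely reducible $p$-solvable linear groups $X$, and Liebeck and Pyber \cite{LP} made the constant $c$ explicit; see \cite{GT} for other groups. Such bounds do not give Theorem A, and one cannot hope to bound $k(B)$ by $|\OO_p(G)|$ for all primes. For instance, the unique $2$-block of the direct product of $n$ copies of ${\sf S}_4$ has
$$|\OO_2(G)|=4^n,\qquad k(B)=k(D)=5^n,\qquad \rho(B)=\Big(\frac{7+\sqrt{17}}2\Big)^n,\qquad |D|=8^n .$$

We therefore need an invariant that fits between $k(B)$ and $\rho(B)$. For $P\in\Syl_p(G)$, put
$$m_p(G)=\frac1{|G|}\sum_{g\in G}|P\cap P^g| .$$
In the example above, $m_2(G)=(16/3)^n$. One of the two comparisons is elementary.

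\begin{thmC}
Let $Z$ be a central $p'$-subgroup of a finite group $G$ and let $\zeta\in\Irr(Z)$. If $B$ is the only $p$-block of $G$ lying over $\zeta$, then $m_p(G)\le\rho(B)$.
\end{thmC}

The other is purely group-theoretical and takes up most of the paper.

\begin{thmD}
Let $G$ be $p$-solvable with $\OO_{p'}(G)=1$, and let $P\in\Syl_p(G)$.
\begin{enumerate}
\item We have $k(P)\le m_p(G)$.
\item If $G/\OO_p(G)$ has a normal $p$-complement, then $k(G)\le m_p(G)$.
\end{enumerate}
\end{thmD}

The classification of finite simple groups enters through the $k(GV)$-theorem and through two standard facts quoted in Section 4. Wada's conjecture would follow in full if the extra hypothesis could be removed from Theorem D(ii). We have not been able to do this. The hypothesis is used only in Lemma \ref{kgv}, which is false without it.

\section{Proofs of Theorems A, B and C}

Our notation for blocks is that of \cite{N}. Estimating $\rho(B)$ with the vector of Brauer character degrees, as we do next, goes back to \cite{KW}; see also \cite{HW}.

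\begin{proof}[Proof of Theorem C]
Let $C$ be the Cartan matrix of $B$ and let $d=(\varphi(1))_{\varphi\in\IBr(B)}$. Then $Cd=(\Phi_\varphi(1))_\varphi$ and $d^{t}Cd=|G:Z|$. Since $C$ is symmetric and positive definite,
\begin{equation}\label{ray}
\sum_{\varphi\in\IBr(B)}\Phi_\varphi(1)^2=d^tC^2d\le\rho(B)\,|G:Z| .
\end{equation}
Over an algebraically closed field of characteristic $p$, let $M$ be the module induced from the linear character $1_P\times\zeta$ of $PZ$. Let $Y_\varphi$ be the projective indecomposable module corresponding to $\varphi\in\IBr(B)$. By reciprocity, the multiplicity of $\varphi$ in $M$ is
$$n_\varphi=\dim\Hom_G(Y_\varphi,M)=\Phi_\varphi(1)/|P| .$$
Thus $M$ is a quotient of $\bigoplus_\varphi Y_\varphi^{n_\varphi}$, and $\dim\End_G(M)\le\sum_\varphi n_\varphi^2$. By Mackey's formula, $\dim \End_G(M)$ is the number of double cosets of $PZ$ in $G$, which is
$$\sum_{g\in G}\frac{|P\cap P^g|}{|P|^2|Z|}=\frac{|G:Z|\,m_p(G)}{|P|^2}.$$
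Hence $\sum_\varphi\Phi_\varphi(1)^2\ge|G:Z|\,m_p(G)$, and \eqref{ray} gives the result.
\end{proof}

\begin{proof}[Proof of Theorems A and B, assuming Theorem D]
The hypothesis of Theorem A says that $G$ has a normal series whose factors, from the bottom, are a $p'$-group, a $p$-group, a $p'$-group and a $p$-group. It therefore passes to subgroups and quotients.

Let $N=\OO_{p'}(G)$, and let $\theta\in\Irr(N)$ be covered by $B$. We use Fong's two reductions (\cite{F}; see also Theorems 9.14 and 10.20 of \cite{N}), which preserve decomposition matrices and the isomorphism type of the defect groups. By the first one and induction on $|G:N|$, we may assume that $\theta$ is $G$-invariant. By the second, we may assume that $N$ is central, without changing $G/N$. Now $\Irr(B)=\Irr(G|\theta)$ and $D\in\Syl_p(G)$. By \cite{Ga} we have $k(B)\le k(G/N)$, and by Theorem C we have
$$m_p(G/N)=m_p(G)\le\rho(B).$$
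It remains to apply Theorem D to $G/N$.
\end{proof}

\section{Stabilizers of vectors}

In this section we work in the following situation.

\begin{hyp}\label{H}
The $p$-group $P$ acts on a nilpotent $p'$-group $E$ such that $E/\ZB(E)$ is abelian of square-free exponent, and $W\neq0$ is a finite completely reducible $\FF_p[E\rtimes P]$-module.
\end{hyp}

The homogeneous components of $W_E$ will simply be called the \emph{parts} of $W$. Hypothesis \ref{H} is preserved if we replace $P$ by a subgroup (by Clifford's theorem), $W$ by a nonzero invariant sum of parts, or $E$ and $P$ by their images in $\GL(W)$.

A part is \emph{small} if $p\le3$ and it is an irreducible $E$-module of dimension $2$. Let $P^\flat$ be the group of those $u\in P$ which stabilize every small part and act trivially on all the other parts. Write $c(u)$ for the codimension of $\CB_W(u)$ over $\FF_p$, and $P_w$ for the stabilizer of $w\in W$. We shall compare
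$$\Lambda(P)=\frac1{|P||W|}\sum_{w\in W}|P_w|^2=\frac1{|P||W|}\sum_{u,v\in P}|\CB_W(\langle u,v\rangle)|$$
with
$$\Gamma(P)=\sum_{u\in P^\flat}(p+1)^{-c(u)}.$$
We write $\Lambda(P,W)$ when the module has to be specified.

There is a second description of $\Gamma(P)$. Choose a random set $I$ of small parts, including each one independently with probability $1/(p+1)$. Let $P_I$ consist of the $u\in P$ which stabilize every member of $I$ and act trivially on all parts outside $I$. Then $\Gamma(P)$ is the expectation $\EE|P_I|$. In particular, if $Q\le P$, then
\begin{equation}\label{index}
\Gamma(Q)\le\Gamma(P)\le|P:Q|\,\Gamma(Q).
\end{equation}
The definition of $\Gamma$ and these inequalities make sense for any linear $p$-group which permutes the parts.

We need two lemmas for the case of a single part. If $e=\prod_r r^{m_r}$ is not divisible by $p$, let $p^{a(e)}$ be the $p$-part of $\prod_r|\Sp_{2m_r}(r)|$.

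\begin{lem}\label{numbers}
\begin{enumerate}
\item Let $p$ be odd. Then $a(e)=0$, or $a(e)\le e/2-1$, or else $p=3$, $e\in\{2,4,8\}$ and $a(e)=e/2$.
\item Let $p=2$. Then $a(3)=3$, and $a(e)\le e-2$ for $e\ge5$. If $e\ge27$ is a power of $3$, then $a(e)\le2e/3-1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t$ is a power of the prime $r$, then $p^{a(t)-a(t/r)}=(t^2-1)_p$.

(i) The values $e=2,3,4,8,16$ are checked directly. For a prime $r\ge5$ we have $a(r)\le\log_3((r+1)/2)\le r/2-1$. For the remaining prime powers $t$,
$$a(t)-a(t/r)\le\log_3(t+1)\le t/4\le(t-t/r)/2,$$
and $a(t)\le t/2-1$ follows by induction. If $e=e'e''$ with $e',e''>1$ coprime, then $a(e)\le(e'+e'')/2\le e/2-1$ unless $e=6$, and $a(6)=0$.

(ii) For $e=3,5,9,27$ we have $a(e)=3,3,7,10$. In general $a(t)-a(t/r)\le1+\log_2(t+1)$. This is at most $t-2$ for $t\ge7$, and at most $t/3\le\frac23(t-t/r)$ for $t\ge25$, which deals with prime powers. Finally, $a(e'e'')\le e'+e''\le e'e''-2$ for coprime odd $e',e''>1$.
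\end{proof}

Suppose that $EP$ is faithful on $W$ and that $W$ has only one part. Then $Z=\ZB(E)$ is cyclic and spans a field $\FF\subseteq\End(W)$. We fix the notation
\begin{equation}\label{notation}
|\FF|=p^f,\quad |E:Z|=e^2,\quad |W|=p^n,\quad P_1=\CB_P(Z),\quad |P:P_1|=p^b .
\end{equation}
The irreducible $E$-submodules of $W$ have dimension $ef$, so $ef$ divides $n$. Every prime divisor of $e$ divides $|Z|$, and hence $p^f-1$. The group $P$ acts $\FF$-semilinearly and $P/P_1$ embeds in the Galois group of $\FF$, so $p^b$ divides $f$. Also $\CB_P(E)\le\OO_p(EP)=1$. Thus $P_1$ acts faithfully on $E/Z$, preserving the nondegenerate commutator form, and $|P_1|\le p^{a(e)}$.

The argument for the next lemma comes from the proof of Theorem B of Hall and Higman \cite{HH}.

\begin{lem}\label{codim}
In this situation, let $1\ne u\in P_1$. Then $c(u)\ge n/2$ if $p$ is odd, and $c(u)\ge n/3$ if $p=2$.
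\end{lem}

\begin{proof}
We may assume that $u$ has order $p$. Let $A/Z=[E/Z,u]$. Then $\ZB(A)=Z$, $|A:Z|=t^2>1$, and $u$ has no nontrivial fixed point on $A/Z$. Let $Y$ be a composition factor of the $A\langle u\rangle$-module $W\otimes_\FF\overline\FF$. Then $Y_A$ is irreducible of dimension $t$, and a transversal for $Z$ in $A$ gives a basis of $\End(Y)$. Hence the centralizer of $u$ in $\End(Y)$ has dimension $1+(t^2-1)/p$.

For $1\le i\le p$, let $d_i$ be the number of Jordan blocks of $u$ on $Y$ of size at least $i$. Then $\sum d_i=t$ and $\sum d_i^2=1+(t^2-1)/p$, so that $\sum(d_i-t/p)^2<1$. Therefore $\dim\CB_Y(u)=d_1\le\lceil t/p\rceil$. This is at most $t/2$ if $p$ is odd, and at most $2t/3$ if $p=2$. Now sum over the composition factors.
\end{proof}

The bound in the following lemma is known (see \cite{Wo}). We include a proof because we also need the case of equality.

\begin{lem}\label{order}
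Assume Hypothesis \ref{H}, with $P$ faithful on $W$. Then $|P|\le|W|/p$. If $p=2$ and $|P|=|W|/2>1$, then $W$ is the sum of $m$ small parts, where $m$ is a power of $2$, and $|P^\flat|=2^m$. In this case $\Gamma(P)=(4/3)^m$.
\end{lem}

\begin{proof}
We use induction on $|W|$. If $P$ is intransitive on the parts, then $|P|\le|W|/p^2$.

Suppose that $P$ is transitive and that there are several parts. A maximal subgroup $P_0$ containing the stabilizer of a part has $p$ orbits on the parts. This gives
\begin{equation}\label{blocks}
W=W_1\oplus\dots\oplus W_p,
\end{equation}
where $P/P_0$ permutes the $W_i$ regularly. If $L$ is the image of $P_0$ in $\GL(W_1)$, then $|P|\le p|L|^p\le|W|/p^{p-1}$. If $p=2$ and $|P|=|W|/2$, then $|L|=|W_1|/2$ and $P_0$ is the direct product of its images on $W_1$ and $W_2$. Here $|W_1|>2$, since otherwise $E$ would act trivially on $W$. So the claim follows by induction.

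Finally suppose that there is one part, and use \eqref{notation}. Then $|P|\le p^{a(e)+b}$ and $b\le f-1$. If $p$ is odd, then $a(e)+b\le e+f-2\le n-1$. If $p=2$ and $e>1$, then $e\ge3$, $f\ge2$ and $a(e)+b\le e+f-1<n-1$. If $p=2$ and $e=1$, then $b\le n-1$, and equality forces $n=f\le2$.
\end{proof}

This is the main result of the section.

\begin{thm}\label{main}
Under Hypothesis \ref{H} we have $\Lambda(P)\le\Gamma(P)$.
\end{thm}

\begin{proof}
We use induction, first on $|W|$ and then on $|P|$. Factoring out the kernel of $P$ on $W$ divides both sides by its order. So we may assume that $EP$ is faithful and $P\ne1$.

\medskip\noindent
\emph{Step 1. We may assume that $P$ is transitive on the parts.}

Suppose that $W=W'\oplus W''$, where $W'$ and $W''$ are nonzero $P$-invariant sums of parts. Let $x\in W'$ and $y\in W''$ be uniformly random, and let $I$ and $J$ be the random sets of small parts of $W'$ and $W''$. In this step, the subscripts $I$ and $J$ impose conditions only on $W'$ and $W''$, respectively.

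Fix $y$ and put $Q=P_y$. By induction, and since $|Q:Q_I|\le|P:P_I|$,
$$\EE_x|Q_x|^2\le|Q|\,\EE_I|Q_I|\le\EE_I\big(|P:P_I|\,|(P_I)_y|^2\big).$$
Now average over $y$, and apply induction to the action of $P_I$ on $W''$. We obtain
$$|P|\Lambda(P)\le\EE_I\big(|P:P_I|\,|P_I|\,\EE_J|(P_I)_J|\big)=|P|\Gamma(P).$$

\medskip\noindent
\emph{Step 2. Let $P_0$ be a maximal subgroup of $P$, and let $S$ be the largest of the numbers
$$S(u)=\sum_{w\in\CB_W(u)}|(P_0)_w|\qquad(u\in P\setminus P_0).$$
Then}
\begin{equation}\label{step}
\Lambda(P)\le\frac{\Lambda(P_0)}p+\frac{p^2-1}p\cdot\frac S{|W|}.
\end{equation}

Let $\Omega$ be the set of $w$ with $P_w\not\le P_0$, and let $\Sigma=\sum_{w\in\Omega}|(P_0)_w|^2$. Then
$$\sum_w|P_w|^2=\sum_w|(P_0)_w|^2+(p^2-1)\Sigma\qquad\text{and}\qquad(p-1)\Sigma=\sum_{u\notin P_0}S(u).$$
Thus $\Sigma\le|P_0|S$, and \eqref{step} follows. Since $\Lambda(P_0)\le\Gamma(P_0)\le\Gamma(P)$, we are done whenever
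\begin{equation}\label{goal}
(p+1)S\le|W|\,\Gamma(P_0).
\end{equation}

\medskip\noindent
\emph{Step 3. We may assume that $W$ has only one part.}

Otherwise choose $P_0$, the $W_i$ and $L$ as in \eqref{blocks}. Let $M$ be the kernel of $P_0$ on $W_2\oplus\dots\oplus W_p$, viewed as a normal subgroup of $L$, and let $d=|L:M|$. The invariants of $L$ and $M$ will refer to $W_1$. As $P_0$ contains the direct product of the $p$ conjugates of $M$, we have $\Gamma(P_0)\ge\Gamma(M)^p$.

Let $u\notin P_0$. A vector $w\in\CB_W(u)$ has the form $x+xu+\dots+xu^{p-1}$ with $x\in W_1$. The image of $(P_0)_w$ on $W_1u$ has order at most $|L_x|$. Hence $|(P_0)_w|\le|M_x||L_x||L|^{p-2}$. The Cauchy--Schwarz inequality and induction give
\begin{equation}\label{cs}
S\le|L|^{p-2}\sum_{x\in W_1}|M_x||L_x|\le|W_1||L|^{p-1}\sqrt{\Gamma(M)\Gamma(L)/d}\,.
\end{equation}
By \eqref{index}, the square root is at most $\Gamma(M)\le\Gamma(P_0)$. So \eqref{goal} holds if $(p+1)|L|^{p-1}\le|W_1|^{p-1}$. By Lemma \ref{order}, this is the case unless $p=2$ and $|L|=|W_1|/2$.

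In that remaining case $W_1$ is the sum of $m$ small parts, $m$ is a power of $2$, and $\Gamma(L)=(4/3)^m$. By \eqref{cs}, the inequality \eqref{goal} follows from
\begin{equation}\label{two}
9\,\Gamma(M)\Gamma(L)\le4d\,\Gamma(P_0)^2 .
\end{equation}
Now $P_0$ has index $d$ in the direct product of its images on $W_1$ and $W_2$, so $d\,\Gamma(P_0)\ge\Gamma(L)^2$ by \eqref{index}. The right side of \eqref{two} is therefore at least $4\Gamma(L)^2\Gamma(M)^2$, and \eqref{two} holds if $\Gamma(L)\Gamma(M)\ge9/4$. This covers $m\ge4$.

Let $m=2$. Then $L$ interchanges the two parts of $W_1$, so $\Gamma(M)$ is $1$, $10/9$ or $16/9$. The last value is covered by the previous paragraph. For the other two we have $d>1$, and the left side of \eqref{two} is $16\Gamma(M)\le160/9$. If $d\ge4$, the right side is at least $16\Gamma(M)^4$. If $d=2$, it is at least $8(128/81)^2>160/9$. So \eqref{two} holds.

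Let $m=1$. If $M=1$, then $\Lambda(P_0)=7/8$, and $S\le6$ by the first inequality of \eqref{cs}. So \eqref{step} gives $\Lambda(P)\le1$. If $M=L$, then $\Lambda(P_0)=25/16$ and $S\le10$, and \eqref{step} gives $\Lambda(P)\le55/32<16/9=\Gamma(P)$.

\medskip\noindent
\emph{Step 4. We may assume that $W$ is not small, and it is enough to prove that $\Lambda(P)\le1$.}

If $W$ is small, then $|P|=p$. The pair $(\Lambda(P),\Gamma(P))$ is $(5/4,4/3)$ for $p=2$, and $(11/9,3/2)$ for $p=3$. If $W$ is not small, then $\Gamma(P)=1$. From now on we use the notation \eqref{notation} and write $a=a(e)$.

\medskip\noindent
\emph{Step 5. The case $P=P_1$.}

Put $\sigma=\sum_{1\ne u\in P}p^{-c(u)}$. The second expression for $\Lambda(P)$ shows that $\Lambda(P)\le(1+\sigma)/|P|+\sigma$. So it suffices to have
\begin{equation}\label{sigma}
\sigma\le\frac{|P|-1}{|P|+1}.
\end{equation}
This is true if $|P|<p^{c(u)}$ for all $u\ne1$. For odd $p$, Lemmas \ref{numbers} and \ref{codim} leave only $p=3$, $n=e\in\{4,8\}$ and $|P|=3^{e/2}$. For $p=2$ they dispose of $n\ge3e$; note that if $e=3$, then $f$ is even, so that $n\ge 3e$ implies $n\ge4e$. If $n=2e$, then $|\FF|=4$ and $e$ is a power of $3$, and the lemmas leave only $e\in\{3,9\}$. We treat these four cases in turn.

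(a) $p=3$ and $e=4$. Here $P$ is a Sylow $3$-subgroup of $\Sp_4(2)$. So $E$ is a central product of nonabelian groups $E_1$, $E_2$ of order $8$, and $P=\langle u_1,u_2\rangle$, where $u_1$ centralizes $E_2$ and $u_2$ centralizes $E_1$. Then $W$ is the tensor product of two planes, and $u_i$ acts as a transvection on the $i$-th plane and trivially on the other. Hence $\dim\CB_W(P)=1$. There are $32$ pairs generating a subgroup of order $3$ and $48$ pairs generating $P$, so
$$\Lambda(P)\le\tfrac19\left(1+\tfrac{32}9+\tfrac{48}{27}\right)<1 .$$

(b) $p=3$ and $e=8$. Here $P\cong{\sf C}_3\wr{\sf C}_3$. An element $u$ of order $9$ has $c(u)>c(u^3)\ge4$. Thus $\sigma\le78/81+2/243<80/82$, and \eqref{sigma} holds.

(c) $p=2$ and $e=3$. Here $P\le{\sf Q}_8$ and $W=\FF^3$. The involution has $c(u)=2$. An element of order $4$ has a single Jordan block over $\FF$, so it has $c(u)=4$. Hence
$$\Lambda(P)\le\frac1{|P|}\Big(1+\frac34+\frac{|P|^2-4}{16}\Big),$$
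which is $7/8$, $5/8$, $11/16$ for $|P|=2,4,8$.

(d) $p=2$ and $e=9$. Here $P\le{\sf Q}_8\wr{\sf C}_2$, a group of order $128$ with $11$ involutions. Each involution has $c(u)\ge6$. If $u$ has order $4$, then its Jordan blocks have size at most $4$, so the $\FF$-rank of $u-1$ is at least $3/2$ times that of $u^2-1$. It is thus at least $5$. Hence $c(u)\ge10$ for all $u$ of order at least $4$, and $\sigma\le11/64+116/1024<1/3$. So \eqref{sigma} holds.

\medskip\noindent
\emph{Step 6. The case $P>P_1$.}

Let $P_0$ be the maximal subgroup of $P$ containing $P_1$. Every $u\notin P_0$ induces an automorphism of order $p^b$ on $\FF$. Vectors of $\CB_W(u)$ which are independent over the fixed field of $u$ are independent over $\FF$. Hence $|\CB_W(u)|\le p^{n/p^b}$ and $S\le p^{a+b-1+n/p^b}$. So \eqref{goal} holds provided that
$$a+b+1\le n(1-p^{-b}).$$
The right side is at least $e(p^b-1)$, and $a\le 2(e-1)$ by Lemma \ref{numbers}. If $p^b>2$, then $e(p^b-1)\ge e(b+1)\ge b+1+a$, as required. If $p^b=2$, then $n$ is a multiple of $2e$ and we need $a+2\le n/2$. By Lemma \ref{numbers} this holds unless $n=2e$ and $e\in\{1,3\}$. As $W$ is not small, we are left with $e=3$ and $n=6$.

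Now $P_0$ is trivial or as in Step 5(c). The group $\CB_W(u)$ meets an $\FF$-subspace of dimension $t$ in at most $2^t$ vectors, and $S(u)=\sum_{v\in P_0}|\CB_W(u)\cap\CB_W(v)|$. If $|P_0|\le4$, this gives $S\le8+4+2\cdot2=16$, and \eqref{goal} holds. If $|P_0|=8$, it gives $S\le24$, and \eqref{step} yields $\Lambda(P)\le11/32+18/32<1$.
\end{proof}

\section{Proof of Theorem D}

Suppose that a group $Y$ acts on a finite $\FF_p$-space $V$, and let $W=\Irr(V)$. Every $w\in W$ extends to its stabilizer in $V\rtimes Y$. Clifford theory therefore gives
\begin{equation}\label{pairs}
k(V\rtimes Y)=\frac1{|Y|}\sum_{w\in W}|Y_w|\,k(Y_w)=\frac1{|Y|}\sum_{\substack{g,h\in Y\\ gh=hg}}|\CB_W(\langle g,h\rangle)| .
\end{equation}
In particular, $k(V\rtimes P)\le|V|\,\Lambda(P,W)$ for every $p$-group $P$ acting on $V$.

\begin{lem}\label{kgv}
Suppose that $X$ acts faithfully on a finite $\FF_p$-space $V$ and has a normal $p$-complement $K$. If $P\in\Syl_p(X)$, then $k(V\rtimes X)\le k(V\rtimes P)$.
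\end{lem}

\begin{proof}
In \eqref{pairs} for $X$, collect the pairs $(g,h)$ with given $p$-parts $(u,v)$, and put $U=\langle u,v\rangle$. Their $p'$-parts run over the commuting pairs in $\CB_K(U)$. By Thompson's $A\times B$ lemma \cite[Theorem 5.3.4]{Go}, the group $\CB_K(U)$ is faithful on $\CB_W(U)$. By \eqref{pairs} and the $k(GV)$-theorem, applied to the dual of $\CB_W(U)$, these pairs contribute at most $|\CB_K(U)||\CB_W(U)|$ to the sum.

Every commuting pair of $p$-elements of $X$ is $K$-conjugate to exactly one pair $(u,v)$ in $P$, and its $K$-orbit has size $|K:\CB_K(U)|$. Hence
\[
k(V\rtimes X)\le\frac{|K|}{|X|}\sum_{\substack{u,v\in P\\ uv=vu}}|\CB_W(\langle u,v\rangle)|=k(V\rtimes P).\qedhere
\]
\end{proof}

The normal $p$-complement is needed here. For $X={\sf C}_2\wr{\sf S}_3$ acting on $\FF_3^3$, the two class numbers are $22$ and $17$.

In the next proof we use two consequences of the classification (see \cite{GLS}). First, a $p$-group of automorphisms of a nonabelian simple $p'$-group is cyclic, and consists of field automorphisms up to conjugacy. Second, the nonabelian simple $3'$-groups are the Suzuki groups; their Sylow subgroups of odd order are cyclic and their Schur multipliers are $2$-groups.

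\begin{pro}\label{linear}
Let $X$ be $p$-solvable, let $P\in\Syl_p(X)$, and let $W\ne0$ be a finite faithful completely reducible $\FF_pX$-module. Then $\Lambda(P,W)\le m_p(X)$.
\end{pro}

\begin{proof}
Write $W=U_1\oplus\dots\oplus U_s$ with $U_i$ irreducible, and let $X_i$ and $P_i$ be the images of $X$ and $P$ in $\GL(U_i)$. The generalized Fitting subgroup $\FB^*(X_i)$ is a $p'$-group.

We first construct a nilpotent subgroup of $X_i$ on which $P_i$ acts faithfully. Let $L$ be a component of $X_i$. Then $A=\NB_{P_i}(L)/\CB_{P_i}(L)$ is cyclic. If $A\neq1$, let $r$ be a prime dividing the index in $L$ of the centralizer of the subgroup of order $p$ of $A$. If $A=1$, let $r$ be any prime dividing $|L|$. When $p=3$ we choose $r$ odd, as we may because $|{\rm Sz}(q^3):{\rm Sz}(q)|$ is not a power of $2$. Let $R_L$ be an $A$-invariant Sylow $r$-subgroup of $L$. It is not central in $L$, and $A$ acts faithfully on it. We make these choices compatibly with conjugation by $P_i$, and put
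$$R_i=\FB(X_i)\prod_LR_L .$$
This is a nilpotent $P_i$-invariant $p'$-group. An element of $P_i$ centralizing $R_i$ normalizes every component and then centralizes $\FB^*(X_i)$. So it is trivial.

Let $E_i$ be the product of critical subgroups of the Sylow subgroups of $R_i$ \cite[Theorem 5.3.11]{Go}. Thus $E_i$ is characteristic in $R_i$ and contains $\ZB(R_i)$, the group $E_i/\ZB(E_i)$ is abelian of square-free exponent, and $P_i$ is faithful on $E_i$. Put $E=E_1\times\dots\times E_s$. Let $U_i'$ be the direct sum of the composition factors of the $EP$-module $U_i$, and let $W'=\bigoplus U_i'$. Fixed spaces of subgroups of $P$ are at least as large in $W'$ as in $W$. By Theorem \ref{main},
\begin{equation}\label{apply}
\Lambda(P,W)\le\Lambda(P,W')\le\sum_{u\in P^\flat}(p+1)^{-c(u)},
\end{equation}
where $P^\flat$ and $c$ refer to $W'$. Notice that $U_i'\cong U_i$ as $E$-modules. An element of $P$ which is trivial on $U_i'$ therefore centralizes $E_i$, and so it is trivial on $U_i$. If $p\ge5$, then $P^\flat=1$, and we are done since $m_p(X)\ge1$. So let $p\le3$.

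Call $U_i$ \emph{exceptional} if $X_i$ has no components and $U_i'$ has a small part. In this case $E_i\unlhd X_i$. By Clifford's theorem, $U_i$ is a direct sum of pairwise nonisomorphic irreducible $E_i$-planes, which are permuted by $X$. In particular, $U_i'\cong U_i$ as $EP$-modules.

We claim that each $u\in P^\flat$ is trivial on every $U_i$ which is not exceptional. Otherwise $u$ acts nontrivially on a small part $W_0$ of $U_i'$, and $X_i$ has components. Then $p=3$, by the odd order theorem. By our choice of the primes $r$, we have $\OO_2(R_i)=\OO_2(X_i)$, so that $T=\OO_2(E_i)$ is normal in $X_i$. Moreover each $R_L$ is cyclic, and hence $R_L\le\ZB(R_i)\le E_i$.

The group $E_i$ acts on $W_0$ through $T$. Since it acts irreducibly, $u$ does not centralize $T/\CB_T(W_0)$. Let $Y$ be the homogeneous component of $(U_i)_T$ of type $W_0$. Then $u$ is nontrivial on every part of $U_i'$ which corresponds to a homogeneous component of $Y_{E_i}$. As $u\in P^\flat$, all these parts are small. Since $|\GL_2(3)|=48$, every $R_L$ acts trivially on $Y$. On the other hand, the components of $X_i$ centralize $T$, so they stabilize $Y$. Each component $L$ is the normal closure in $L$ of $R_L$, so it is trivial on $Y$. Thus a nontrivial normal subgroup of $X_i$ has nonzero fixed vectors in the faithful irreducible module $U_i$. This contradiction proves the claim.

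Let $N$ consist of the elements of $X$ which are trivial on the nonexceptional $U_i$ and stabilize each plane of each exceptional $U_i$, acting on it with determinant $1$. Then $P^\flat\le N\unlhd X$, and $N\le\SL_2(p)^t$, where $t$ is the number of planes. The group $\SL_2(p)$ has a normal $p$-complement, ${\sf C}_3$ or ${\sf Q}_8$, in which the centralizer of an element of order $p$ has index $p+1$. Hence $N$ has a normal $p$-complement $K$, and
$$|K:\CB_K(u)|\le(p+1)^{c(u)}\qquad\text{for }u\in P^\flat .$$
Put $Q=P\cap N$. As $g$ runs over $X$, the group $Q^g$ runs uniformly over $\Syl_p(N)$. Also $Q\cap Q^k=\CB_Q(k)$ for $k\in K$. Therefore
$$m_p(X)\ge m_p(N)=\frac1{|K|}\sum_{k\in K}|\CB_Q(k)|=\sum_{u\in Q}\frac1{|K:\CB_K(u)|}\ge\sum_{u\in P^\flat}(p+1)^{-c(u)} .$$
Together with \eqref{apply}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
We may assume that $G\neq1$. The Frattini subgroup $\Phi$ of $G$ is a $p$-group, and $\OO_{p'}(G/\Phi)=1$. By theorems of Gasch\"utz \cite[III.4]{H}, we have $G/\Phi=V\rtimes X$, where $V=\OO_p(G)/\Phi$ is a completely reducible $\FF_pX$-module and $X\cong G/\OO_p(G)$. This module is faithful by \cite[Lemma 1.2.3]{HH}. Its dual $W$ is then also faithful and completely reducible.

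Let $Q\in\Syl_p(X)$. By \eqref{pairs} and Proposition \ref{linear},
$$|\Phi|\,k(V\rtimes Q)\le|\Phi||V|\,\Lambda(Q,W)\le|\OO_p(G)|\,m_p(X)=m_p(G).$$
Recall from \cite{Ga} that $k(H)\le k(M)k(H/M)$ whenever $M\unlhd H$. Thus $k(P)\le|\Phi|\,k(V\rtimes Q)$, which proves (i). If $X$ has a normal $p$-complement, then Lemma \ref{kgv} gives
$$k(G)\le|\Phi|\,k(V\rtimes X)\le|\Phi|\,k(V\rtimes Q),$$
which proves (ii).
\end{proof}

\end{document}
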